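\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{remark}[defi]{Remark}

\def\sfe{\mathbb{S}^{n-1}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\F{{\bf F}}
\def\Val{{\rm Val}}

\begin{document}
\title[Concavity implies monotonicity]{Concavity implies monotonicity\\
for integral functionals of area measures:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colesanti, Hug and Saor\'{\i}n G\'omez proved that an integral functional of the
$i$th area measure, $i\ge2$, is monotonic if it satisfies a Brunn-Minkowski type
inequality and its integrand is smooth or even. We give a short proof based on the
valuation property and on maxima and minima of support functions. It needs no
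smoothness, symmetry or sign assumption, and it applies to every continuous,
translation invariant valuation which is homogeneous of degree at least two. We
also recover their eigenvalue condition and their characterization of mixed volumes.
\end{abstract}
\maketitle

\section{Introduction}

Let $\K^n$ be the set of {\em convex bodies} in $\R^n$, that is, of non-empty compact
convex sets. A non-negative functional $\F$ on $\K^n$, homogeneous of degree $i$,
satisfies a {\em Brunn-Minkowski type inequality} if
\begin{equation}\label{BM}
\F((1-t)K+tL)^{1/i}\ge(1-t)\F(K)^{1/i}+t\,\F(L)^{1/i}
\end{equation}
whenever $K,L\in\K^n$ and $0\le t\le1$. The basic examples are the volume and the
mixed volumes (see \cite{Schneider}). These examples are also {\em monotonic}:
$K\subset L$ implies $\F(K)\le\F(L)$. The aim of this note is to give an elementary
reason why the first property entails the second. We shall only use the following
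consequence of \eqref{BM}, which makes sense for functionals of either sign:
\begin{equation}\label{min}
\F\Bigl(\frac{K+L}{2}\Bigr)\ge\min\{\F(K),\F(L)\}\qquad\text{for all }K,L\in\K^n.
\end{equation}

\medskip

The question was studied by Colesanti, Hug and Saor\'{\i}n G\'omez for the functionals
\begin{equation}\label{F}
\F(K)=\int_{\sfe}f(u)\,S_i(K;du),
\end{equation}
where $f\in C(\sfe)$, $1\le i\le n-1$, and $S_i(K;\cdot)$ is the $i$th area measure of
$K$. When $i=n-1\ge2$, each of the two properties holds exactly when $f$ is a support
function. This is due to McMullen \cite{McMullen90} for monotonicity, and it is the
main result of \cite{CHS14} for concavity. The lower degrees are the subject of
\cite{CHS17}, where the following condition was introduced. For $f\in C^2(\sfe)$ and
$u\in\sfe$, let $Q(f,u)$ be the Hessian at $u$ of the $1$-homogeneous extension of
$f$, restricted to $u^\perp$. Equivalently, $Q(f,u)$ is the spherical Hessian of $f$
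plus $f(u)$ times the identity.

\begin{defi}
A function $f\in C^2(\sfe)$ satisfies condition $({\bf M})_i$ if, at each $u\in\sfe$,
the $n-i$ smallest eigenvalues of $Q(f,u)$ have a non-negative sum.
\end{defi}

This condition describes monotonicity \cite[Theorems 1.2 and 1.4]{CHS17}.

\begin{theorem}\label{thm-mon}
Let $1\le i\le n-1$, let $f\in C(\sfe)$, and let $\F$ be given by \eqref{F}.
\begin{itemize}
\item[(a)] For $f\in C^2(\sfe)$, monotonicity of $\F$ is equivalent to $({\bf M})_i$.
\item[(b)] In general, $\F$ is monotonic if and only if $f$ is a uniform limit of
$C^2$ functions satisfying $({\bf M})_i$.
\end{itemize}
\end{theorem}

Our main concern is the next result.

\begin{theorem}\label{thm-BM}
Let $2\le i\le n-1$ and $f\in C(\sfe)$. If the functional \eqref{F} satisfies
\eqref{min}, in particular if it is non-negative and satisfies \eqref{BM}, then it is
monotonic. Hence $f$ is a uniform limit of $C^2$ functions satisfying $({\bf M})_i$,
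and $f$ itself satisfies $({\bf M})_i$ if it is of class $C^2$.
\end{theorem}

In \cite[Theorems 1.5, 1.7, 4.2 and Corollary 1.6]{CHS17} this is proved under
hypothesis \eqref{BM}, for $f$ of class $C^2$, or even, or in the Sobolev space
$W^{2,1}$. There the second variation of $\F$ is turned into a Poincar\'e type
inequality by means of an extension of the Cheng-Yau lemma, and this inequality is
tested on rapidly oscillating functions. The non-smooth cases require further
arguments. Our proof consists of three short lemmas, in which no function on the
sphere is ever differentiated. It makes no use of the special form \eqref{F}, and so
it gives the following statement, which to our knowledge is new for $2\le i\le n-2$.

\begin{theorem}\label{thm-val}
Let $\F:\K^n\to\R$ be a continuous, translation invariant valuation, homogeneous of
degree $i\ge2$. If $\F$ satisfies \eqref{min}, then $\F$ is monotonic.
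\end{theorem}

The assumption $i\ge2$ cannot be dropped, as the negative of the mean width shows. We
do not discuss whether $({\bf M})_i$ is sufficient for \eqref{BM}. A sufficient
condition, stronger than $({\bf M})_i$, was recently found by Brauner and
Ortega-Moreno \cite{BO} for $i\ge3$.

\medskip

Here is the idea of the proof. The valuation property makes two non-negative functions
whose minimum is zero orthogonal with respect to the second variation of $\F$. By
\eqref{min}, the second variation cannot be positive on both. These two facts suffice
to show that a maximum of ``subsolutions'' is a subsolution. Linear functions are
subsolutions, hence so are all support functions, and this yields monotonicity.

Each step has a precedent. The orthogonality is a relative of Groemer's identity for
mixed volumes \cite{Groemer}, and of Alesker's observation \cite{Alesker} that the
Goodey-Weil distribution of a valuation is supported on the diagonal. Reading
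concavity as a restriction on the signature of a quadratic form goes back to Hilbert
(see \cite{SvH}). The second variation is also the starting point of
\cite{CHS14,CHS17}, where two antipodal bumps are used to cancel the first variation
for even $f$. The statement on maxima, and the truncated test functions which prove
it, are modelled on the classical theory of elliptic equations
\cite{Stampacchia,Kato}. What we add is the remark that \eqref{min} can take the
place of ellipticity in that argument.

\medskip

Finally, we obtain the characterization of mixed volumes by the general
Brunn-Minkowski inequality \cite[Theorems 1.8 and 1.9]{CHS17}. Its original proof is
an induction on the dimension which rests on the main theorem of \cite{CHS14}. We need
neither, and that theorem is recovered as the case $i=n-1$.

\begin{theorem}\label{thm-general}
Let $2\le i\le n-1$ and $f\in C(\sfe)$. Suppose that
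\begin{equation}\label{Fmixed}
\F(K)=\int_{\sfe}f(u)\,S(K[i],K_1,\dots,K_{n-i-1};du)
\end{equation}
satisfies \eqref{min} for all $K_1,\dots,K_{n-i-1}\in\K^n$. Then $f=h_L$ for some
$L\in\K^n$.
\end{theorem}

\section{Preliminaries}

All facts recalled here can be found in \cite{Schneider}. We write $B^n$ for the unit
ball, $V$ for the mixed volume and $S$ for the mixed area measure. The symbol $K[i]$
indicates that an argument is repeated $i$ times, so that
$S_i(K;\cdot)=S(K[i],B^n[n-i-1];\cdot)$.

\subsection{Support functions}\label{sub-support}
The support function $h_K$ of $K\in\K^n$ is regarded as a function on $\sfe$. It is
Minkowski linear in $K$. Inclusion of bodies corresponds to the pointwise order of
support functions, and Hausdorff convergence to uniform convergence. We denote
pointwise maxima and minima by $\vee$ and $\wedge$. Then $h_K\vee h_L$ is the support
function of ${\rm conv}(K\cup L)$.

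Let $\D$ be the vector space of differences of support functions, and let $\D_+$ be
the cone of its non-negative elements. Since
\[
(h_K-h_L)\vee0=(h_K\vee h_L)-h_L,
\]
the space $\D$ is closed under $\vee$ and $\wedge$.

\subsection{Polarization}\label{sub-pol}
A functional $\F:\K^n\to\R$ is a {\em valuation} if
\[
\F(K\cup L)+\F(K\cap L)=\F(K)+\F(L)
\]
whenever $K$, $L$ and $K\cup L$ are convex bodies. Let $\Val_i$ be the space of
continuous, translation invariant valuations which are homogeneous of degree $i\ge1$.
It contains the functionals \eqref{F} and \eqref{Fmixed}.

Each $\F\in\Val_i$ has a {\em polarization}. This is a continuous symmetric function
$\F(L_1,\dots,L_i)$ of $i$ convex bodies, Minkowski linear and translation invariant
in each of them, with $\F(K[i])=\F(K)$. For \eqref{Fmixed}, and so for \eqref{F}, it
is simply
\[
\F(L_1,\dots,L_i)=\int_{\sfe}f(u)\,S(L_1,\dots,L_i,K_1,\dots,K_{n-i-1};du).
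\]
For general $\F$ its existence is a theorem of McMullen (see \cite{McMullen77} and
\cite[Section 6.3]{Schneider}), which is needed only for Theorem \ref{thm-val}.

We identify bodies with their support functions and extend the polarization to a
symmetric multilinear form on $\D$. By translation invariance, this form vanishes when
one argument is a linear function. If $M\in\K^n$, $\chi\in\D$, and $h_M+\tau\chi$ is
the support function of a body $M_\tau$, then
\begin{equation}\label{expansion}
\F(M_\tau)=\sum_{k=0}^i\binom ik\tau^k\,\F(\chi[k],M[i-k]).
\end{equation}

\subsection{Densities of mixed area measures}\label{sub-dens}
This subsection is used only for Theorem \ref{thm-mon}. A body $M$ is of class $C^2_+$
if $h_M\in C^2(\sfe)$ and $Q(h_M,\cdot)$ is positive definite. Such bodies are dense in
$\K^n$. A function $g\in C^2(\sfe)$ is a support function if and only if $Q(g,\cdot)$
is positive semi-definite. Writing $g=(g+c)-c$ with a large constant $c$, we see that
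$C^2(\sfe)\subset\D$.

Extend $V$ and $S$ multilinearly to $\D$. Then
\begin{equation}\label{symmetry}
\int_{\sfe}g_0(u)\,S(g_1,\dots,g_{n-1};du)=nV(g_0,\dots,g_{n-1})
\end{equation}
is symmetric in $g_0,\dots,g_{n-1}\in\D$. If $g_1,\dots,g_{n-1}$ are of class $C^2$,
the measure in \eqref{symmetry} has the density $D(Q(g_1,u),\dots,Q(g_{n-1},u))$ with
respect to the spherical measure $\H^{n-1}$ (see
\cite[Sections 2.5 and 5.3]{Schneider}). Here $D$ is the {\em mixed discriminant}, the
symmetric multilinear form with $D(A,\dots,A)=\det A$.

\section{A criterion for monotonicity}\label{sec-mon}

This section follows the plan of \cite[Section 3]{CHS17}, with the symmetry of mixed
volumes in place of the Cheng-Yau lemma. We begin with the first variation.

\begin{prop}\label{prop-first}
A valuation $\F\in\Val_i$ is monotonic if and only if
\begin{equation}\label{first}
\F(\phi,M[i-1])\ge0\qquad\text{for all $\phi\in\D_+$ and $M\in\K^n$.}
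\end{equation}
\end{prop}

\begin{proof}
The elements of $\D_+$ are the functions $\phi=h_L-h_K$ with $K\subset L$. If $\F$ is
monotonic, then $\F(M+tL)-\F(M+tK)\ge0$ for $t>0$. Dividing by $t$ and letting
$t\searrow0$ gives \eqref{first}. Conversely, put $K_t=(1-t)K+tL$. Then \eqref{first}
gives $\frac{d}{dt}\F(K_t)=i\,\F(\phi,K_t[i-1])\ge0$ on $[0,1]$, so $\F(K)\le\F(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mon}]
(a) By continuity, it is enough to test \eqref{first} on bodies $M$ of class $C^2_+$.
For these, exchanging $f$ and $\phi$ in \eqref{symmetry} gives
\[
\F(\phi,M[i-1])=\int_{\sfe}\phi(u)\,
D\bigl(Q(f,u),Q(h_M,u)[i-1],I[n-i-1]\bigr)\,\H^{n-1}(du),
\]
where $I$ is the identity. Every positive definite operator $A$ on $u^\perp$ occurs as
$Q(h_M,u)$: take the ellipsoid with $h_M(su+y)=(s^2+\langle Ay,y\rangle)^{1/2}$ for
$s\in\R$, $y\in u^\perp$. Since $\D_+$ contains all non-negative $C^2$ functions, $\F$
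is monotonic if and only if
\begin{equation}\label{pointwise}
D(Q(f,u),A[i-1],I[n-i-1])\ge0
\end{equation}
for all $u\in\sfe$ and all positive definite $A$.

Choose an orthonormal basis of $u^\perp$ in which $A={\rm diag}(a_1,\dots,a_{n-1})$,
and let $Q(f,u)=(q_{jk})$ in this basis. Up to a positive factor, the left side of
\eqref{pointwise} is the coefficient of $st^{i-1}$ in $\det(I+tA+sQ(f,u))$, namely
\begin{equation}\label{coefficient}
\sum_{|J|=n-i}\Bigl(\sum_{j\in J}q_{jj}\Bigr)\prod_{k\notin J}a_k,
\end{equation}
where $J$ runs through subsets of $\{1,\dots,n-1\}$. A sum of $m$ diagonal entries of a
symmetric matrix is at least the sum of its $m$ smallest eigenvalues \cite{Fan}.
Hence $({\bf M})_i$ implies \eqref{pointwise}. For the converse, use a basis of
eigenvectors of $Q(f,u)$ and fix $J$. Take $a_k=1$ for $k\notin J$, and let
$a_k\searrow0$ for $k\in J$. Then \eqref{coefficient} tends to the sum of the
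eigenvalues indexed by $J$, which is therefore non-negative.

(b) If $f_k\to f$ uniformly, the associated functionals $\F_k$ converge pointwise to
$\F$. So the condition is sufficient, by (a). Now let $\F$ be monotonic. Take smooth
probability densities $\omega_k$ on the orthogonal group whose supports shrink to the
identity, and put $f_k(u)=\int f(\rho u)\,\omega_k(\rho)\,d\rho$. These functions are
smooth and tend uniformly to $f$. Area measures commute with rotations, so
$\F_k(K)=\int\F(\rho K)\,\omega_k(\rho)\,d\rho$. Thus $\F_k$ is monotonic, and $f_k$
satisfies $({\bf M})_i$ by (a).
\end{proof}

\section{From concavity to monotonicity}\label{sec-BM}

We now prove Theorems \ref{thm-val} and \ref{thm-BM}. Throughout the section,
$\F\in\Val_i$ and $i\ge2$. For $M\in\K^n$ we consider the symmetric bilinear form
\[
G_M(\phi,\psi):=\F(\phi,\psi,M[i-2]),\qquad\phi,\psi\in\D.
\]
By \eqref{expansion}, it is a multiple of the second variation of $\F$ at $M$. The
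first lemma expresses the valuation property.

\begin{lemma}\label{lem-local}
If $\phi,\psi\in\D$ and $\phi\wedge\psi=0$, then $G_M(\phi,\psi)=0$ for all $M\in\K^n$.
\end{lemma}

\begin{proof}
Write $\phi-\psi=h_K-h_L$ and put $C={\rm conv}(K\cup L)$. As $\phi$ and $\psi$ are the
positive and negative parts of $\phi-\psi$, we have $\phi=h_C-h_L$ and $\psi=h_C-h_K$.
For $t\ge0$, let $X=M+t(C+K)$ and $Y=M+t(C+L)$. We claim that
\[
X\cup Y=M+2tC,\qquad X\cap Y=M+t(K+L).
\]
A point of $2C$ has the form $2(1-\lambda)x+2\lambda y$ with $x\in K$, $y\in L$ and
$0\le\lambda\le1$. If $\lambda\le1/2$, it equals
$((1-2\lambda)x+2\lambda y)+x\in C+K$. If $\lambda\ge1/2$, it lies in $C+L$ by
symmetry. So $2C=(C+K)\cup(C+L)$, which gives the first equality. The second holds
because $X\cap Y$ contains $M+t(K+L)$, while
\[
h_{X\cap Y}\le h_X\wedge h_Y=h_M+t\bigl((h_K\vee h_L)+(h_K\wedge h_L)\bigr)
=h_M+t(h_K+h_L).
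\]
The valuation property now reads
\[
\F(M+2tC)+\F(M+t(K+L))-\F(M+t(C+K))-\F(M+t(C+L))=0.
\]
By \eqref{expansion}, the coefficient of $t^2$ on the left is $i(i-1)$ times
\[
G_M(C,C)+G_M(K,L)-G_M(C,K)-G_M(C,L)=G_M(\phi,\psi).\qedhere
\]
\end{proof}

Concavity enters only through the second lemma.

\begin{lemma}\label{lem-sign}
Let $\F$ satisfy \eqref{min} and let $M\in\K^n$. If $\phi,\psi\in\D$ and
$\phi\wedge\psi=0$, then $G_M(\phi,\phi)\le0$ or $G_M(\psi,\psi)\le0$.
\end{lemma}

\begin{proof}
Suppose that both numbers are positive. Write $\phi=h_{L_1}-h_{L_2}$ and
$\psi=h_{L_3}-h_{L_4}$. By continuity, both stay positive when $M$ is replaced by
$N=M+\delta(L_1+L_2+L_3+L_4)$ with $\delta>0$ small. Moreover, $h_N+s\phi+t\psi$ is a
support function for $|s|,|t|\le\delta$. In this range choose $(s,t)\ne(0,0)$ such that
$\chi=s\phi+t\psi$ solves the linear equation $\F(\chi,N[i-1])=0$. By Lemma
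\ref{lem-local},
\[
G_N(\chi,\chi)=s^2G_N(\phi,\phi)+t^2G_N(\psi,\psi)>0.
\]
For $|\tau|\le1$, let $N_\tau$ be the body with support function $h_N+\tau\chi$. Then
\[
\F(N_\tau)=\F(N)+\binom i2\tau^2\,G_N(\chi,\chi)+O(|\tau|^3).
\]
So both $\F(N_\tau)$ and $\F(N_{-\tau})$ exceed $\F(N)$ for small $\tau>0$. Since
$N=(N_\tau+N_{-\tau})/2$, this contradicts \eqref{min}.
\end{proof}

Fix $M\in\K^n$ and write $G=G_M$. We call a support function $h$ a {\em subsolution}
if $G(h,\phi)\ge0$ for all $\phi\in\D_+$.

\begin{lemma}\label{lem-max}
Let $\F$ satisfy \eqref{min}. If $a$ and $b$ are subsolutions, then so is $h=a\vee b$.
\end{lemma}

\begin{proof}
Let $\phi=h_L-h_K\in\D_+$. For $\epsilon>0$ define two elements of $\D_+$ by
\[
\psi_a=(\epsilon\phi)\wedge(h-a),\qquad\psi_b=(\epsilon\phi)\wedge(h-b).
\]
Since $(h-a)\wedge(h-b)=0$, we have $\psi_a\wedge\psi_b=0$. By Lemma \ref{lem-sign}, one
of these two functions, call it $\psi$, satisfies $G(\psi,\psi)\le0$. Suppose that
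$\psi=\psi_b$; the other case is symmetric. Then
\[
(h-a)\wedge\psi=0,\qquad(h-b-\psi)\wedge(\epsilon\phi-\psi)=0.
\]
We apply Lemma \ref{lem-local} to each pair, and then use that $a$ and $b$ are
subsolutions and that $G(\psi,\psi)\le0$. This gives
\begin{align*}
G(h,\psi)&=G(a,\psi)\ge0,\\
G(h,\epsilon\phi-\psi)&=G(b,\epsilon\phi-\psi)+G(\psi,\epsilon\phi-\psi)
\ge\epsilon\,G(\psi,\phi).
\end{align*}
Adding these inequalities and dividing by $\epsilon$, we obtain in either case
\begin{equation}\label{key}
G(h,\phi)\ge\min\{G(\psi_a,\phi),G(\psi_b,\phi)\}.
\end{equation}
Now
\[
\psi_b=(h+\epsilon h_L)-\bigl((h+\epsilon h_K)\vee(b+\epsilon h_L)\bigr)
\]
is a difference of two support functions, both of which tend uniformly to $h$ as
$\epsilon\searrow0$. The polarization is continuous on convex bodies, so
$G(\psi_b,\phi)\to0$. In the same way $G(\psi_a,\phi)\to0$, and \eqref{key} yields
$G(h,\phi)\ge0$.
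\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-val} and \ref{thm-BM}]
Fix $M\in\K^n$. A linear function $\ell$ is a subsolution, because $G_M(\ell,\cdot)=0$.
The support function of a polytope is a maximum of finitely many linear functions, so
it is a subsolution by Lemma \ref{lem-max}. Approximating $M$ by polytopes, we find
that $h_M$ is a subsolution, that is,
\[
\F(\phi,M[i-1])=G_M(h_M,\phi)\ge0\qquad\text{for all }\phi\in\D_+.
\]
As $M$ was arbitrary, $\F$ is monotonic by Proposition \ref{prop-first}. This proves
Theorem \ref{thm-val} and the first assertion of Theorem \ref{thm-BM}. The remaining
assertions follow from Theorem \ref{thm-mon}.
\end{proof}

\begin{remark}{\rm
The word ``subsolution'' comes from the smooth case. If $\F$ is given by \eqref{F} with
$f\in C^2(\sfe)$, and $M$ is of class $C^2_+$, then
$G_M(h,\phi)=\int_{\sfe}\phi\,\mathcal Lh\,d\H^{n-1}$ for $h\in C^2(\sfe)$, where
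\[
\mathcal Lh=D\bigl(Q(h,\cdot),Q(f,\cdot),Q(h_M,\cdot)[i-2],I[n-i-1]\bigr).
\]
The oscillating test functions of \cite{CHS17} serve to show that this second order
operator is degenerate elliptic. In the proof of Lemma \ref{lem-max}, all that is
needed of ellipticity is the single inequality $G(\psi,\psi)\le0$.}
\end{remark}

\section{Proof of Theorem \ref{thm-general}}

Let $M\in\K^n$ and take $K_1=\dots=K_{n-i-1}=M$ in \eqref{Fmixed}. The resulting
valuation is monotonic by Theorem \ref{thm-val}. Inequality \eqref{first}, applied at
the same body $M$, gives
\[
\int_{\sfe}f(u)\,S(\phi,M[n-2];du)\ge0\qquad\text{for all }\phi\in\D_+.
\]
This holds for every $M$, so $K\mapsto\int_{\sfe}f(u)\,S_{n-1}(K;du)$ is monotonic by
Proposition \ref{prop-first}. By Theorem \ref{thm-mon}(b), $f$ is a uniform limit of
functions $f_k$ satisfying $({\bf M})_{n-1}$. This condition says that $Q(f_k,\cdot)$
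is positive semi-definite, so each $f_k$ is a support function. Hence their limit $f$
is a support function too.\qed

\end{document}
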